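\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1:} #2.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Bang-bang strategies for parabolic bilinear control]{Bang-bang strategies for time-dependent bilinear control problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal allocation of a resource in a reaction-diffusion equation. We prove that every optimal control for an increasing payoff is bang-bang, in every dimension and for controls that depend on both time and space. For the continuous-time problem this was known only for time-independent controls in dimension one. The result follows from a pointwise necessary condition for optimality, which also gives the bang-bang property for arbitrary payoffs when the resource has a positive price. Under a global budget or a constant price we then show that almost every time slice of the optimal set has locally finite perimeter, and that the switching interface is regular outside a closed set of parabolic dimension at most $d$. This bound is attained. The main technical point is an expansion of the payoff whose leading nonlinear term is a Dirichlet energy.
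\end{abstract}

\maketitle

\section{Introduction}

Consider a population that lives in a habitat $\Omega$ of dimension $d\ge1$ during the time interval $]0,T[$. Its density $u=u(t,x)$ solves
\begin{equation}\label{e:state}
\pt u=\Delta u+m\,g(u)+f(t,x,u)\quad\text{in }Q:=\,]0,T[\times\Omega,
\qquad u(0,\cdot)=u_0,
\end{equation}
where the control $m=m(t,x)$ is the amount of resource that we supply. The model case is the logistic equation, for which $g(u)=u$ and $f=-u^2$. We want to maximize the payoff
\begin{equation}\label{e:payoff}
J(m):=\iint_Q j(t,x,u)\,dxdt+\int_\Omega k\big(x,u(T,x)\big)\,dx,
\end{equation}
for instance the total population. The controls belong to
\[
\M:=\{m\in L^\infty(Q):\ 0\le m\le1\}.
\]
The resource is limited. It may be rationed at each time, rationed globally, or distributed once and for all, and this leads to the classes
\begin{gather*}
\A_1:=\Big\{m\in\M:\int_\Omega m(t,x)\,dx=\beta(t)\ \text{for a.e. }t\Big\},\qquad
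\A_2:=\Big\{m\in\M:\iint_Q m=\beta\Big\},\\
\A_3:=\Big\{m\in\M:\ m=m(x),\ \int_\Omega m=\beta\Big\}.
\end{gather*}
We always assume that these classes are nonempty, and that $0<\beta<|Q|$ in the case of $\A_2$. Alternatively, the resource is bought at a price $c$, and one maximizes $J(m)-\iint_Q c\,m$ over $\M$.

A control is \emph{bang-bang} if it takes only the values $0$ and $1$. The question whether optimal controls are bang-bang matters for two reasons.
\begin{itemize}
\item A positive answer is an existence theorem for a shape optimization problem. It says that there is an optimal moving region $E_t\subseteq\Omega$, although no compactness is imposed on the competing regions.
\item It decides whether the resource should be concentrated in patches or spread out. The Pontryagin principle does not decide this, since it gives no information on the value of $m$ where the switching function equals the Lagrange multiplier.
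\end{itemize}

The steady problem has a long history, see Lou~\cite{Lou} and Ding, Finotti, Lenhart, Lou and Ye~\cite{DFLLY}. After a partial result by Nagahara and Yanagida~\cite{NY}, the bang-bang property was established by Mazari, Nadin and Privat~\cite{MNP}. Ferreri, Mazari-Fouquer and Prunier~\cite{FMP} recently treated general increasing payoffs and studied the regularity of the optimal sets, again in the steady case.

For the evolution problem the closest result is due to Mazari~\cite{Maz}. He proved the bang-bang property for increasing payoffs and $g(u)=u$ in two cases: for time-independent controls on the one-dimensional torus, and for time-discrete models in any dimension. The continuous-time problem was left open both for time-dependent controls and for $d\ge2$, and couplings of the form $m\,g(u)$ were proposed as a further question. To our knowledge these cases have remained open. We settle them by proving the following results.
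\begin{itemize}
\item Let $p$ be the adjoint state. At a local maximizer, $p\,g'(u)\le0$ almost everywhere on the set $\{0<m<1\}$. An integrated version holds for time-independent controls. No monotonicity is assumed, see Theorem~\ref{t:sign}.
\item Assume that $g'>0$. If the payoff is increasing, every maximizer in $\A_1$, $\A_2$ or $\A_3$ is bang-bang, for every $d\ge1$. If the resource has a positive price, the same conclusion holds for \emph{every} payoff, including tracking functionals. See Theorem~\ref{t:bang}.
\item For the class $\A_2$ with an increasing payoff, and for a constant positive price, the optimal regions $E_t$ have locally finite perimeter for a.e. $t$. Their boundaries are regular outside a closed set of parabolic dimension at most $d$, see Theorem~\ref{t:reg}. The bound is sharp by Proposition~\ref{p:example}. We do not prove regularity for the classes $\A_1$ and $\A_3$.
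\end{itemize}

Our starting point is an idea used by Coclite, Garavello and Spinolo~\cite[Lemma 6.3]{CGS} for the harvesting model of Bressan and Shen~\cite{BS}. They divide the linearized equation by the fish density, and so express the variation of the control through the variation of the state. The second variation of their payoff becomes a negative Dirichlet energy plus remainders. The remainders are absorbed by smallness assumptions, which gives concavity and uniqueness. In our problem the same elimination of the control produces a Dirichlet energy with the opposite sign, and we use it to rule out intermediate values of $m$. We also borrow the use of perturbations without low Fourier modes from~\cite{MNP}, and the passage to a Hamilton--Jacobi equation from~\cite{FMP}. The idea of deriving nondegeneracy of the switching function from optimality appears in~\cite{FMP}, and in~\cite{MW} for a variational problem. The new points are the following.
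\begin{itemize}
\item We expand the payoff for finite perturbations, without any smallness assumption, in terms of a solution of the \emph{free} heat equation. The free heat flow does not mix Fourier modes, so the low modes can be removed separately at each time. This avoids the two-scale expansions of~\cite{Maz}, and it requires no regularity of $m$ or of the set $\{0<m<1\}$.
\item The same expansion, tested on concentrated perturbations, bounds the measure of the set where the switching function is close to the multiplier. The regularity of the interface follows from this bound, with no blow-up analysis.
\end{itemize}

In \S\ref{s:state} we list the hypotheses and recall the first order conditions. The expansion of the payoff is proved in \S\ref{s:exp}. We apply it to the bang-bang property in \S\ref{s:bang} and to the regularity of optimal sets in \S\ref{s:reg}. Examples showing that the results are sharp are given in \S\ref{s:examples}. The Appendix states the classical linear estimates that we use.

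\subsection*{Notation}
The letter $C$ denotes a positive constant that may change from line to line, and $O(a)$ is a quantity bounded in modulus by $Ca$.
\begin{itemize}
\item $\iint$ and $\|\cdot\|$: the integral over $Q$ and the norm of $L^2(Q)$.
\item $\|y(T)\|$: the norm of $y(T,\cdot)$ in $L^2(\Omega)$.
\item $\nabla$: the gradient with respect to $x$.
\item $W^{2,1}_q$: the functions $y$ such that $y,\nabla y,\nabla^2y,\pt y\in L^q$.
\item $|A|$, $\one_A$, $A_t$: the Lebesgue measure, the characteristic function and the time slice of a set $A$.
\item $Q_r(t_0,x_0):=\,]t_0-r^2,t_0+r^2[\times B_r(x_0)$. These are the balls of the metric $\max\{|t-s|^{1/2},|x-y|\}$. The \emph{parabolic dimension} is the Hausdorff dimension in this metric, so that $Q$ has parabolic dimension $d+2$.
\end{itemize}

\section{The state equation and its adjoint}\label{s:state}

The habitat $\Omega$ is either a flat torus or a bounded, connected, smooth open subset of $\R^d$. In the second case we fix either the homogeneous Neumann or the homogeneous Dirichlet condition, and we impose it in every equation below. The datum $u_0\in C^2(\overline\Omega)$ is positive in $\Omega$ and satisfies the boundary condition. We assume that there is a compact interval $I\subset[0,+\infty[$ with the following properties.
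\begin{itemize}
\item[({\bf H.1})] The function $g\in C^3(I)$ is positive on $I\setminus\{0\}$. The functions $f,j:Q\times I\to\R$ and $k:\Omega\times I\to\R$ are measurable and of class $C^2$ in $u$. They are bounded, together with their first and second derivatives in $u$.
\item[({\bf H.2})] For every $m\in\M$, problem~\eqref{e:state} has a solution $u_m$ with values in $I$. For every compact set $K\subseteq\Omega$, the functions $u_m$ are bounded below on $[0,T]\times K$ by a positive constant independent of $m$.
\end{itemize}
By the comparison principle, ({\bf H.2}) holds if $f$ and $g$ satisfy ({\bf H.1}) on every interval $[0,R]$, $f(t,x,0)\ge0$ and $f+g\le C(1+u)$. This covers logistic and bistable equations.

By (A2) in the Appendix, the functions $u_m$ are bounded in $W^{2,1}_q(Q)$ for every $q<\infty$. In particular $|\nabla u_m|\le C$. The solution $u_m$ is unique, and by compactness $u_{m_n}\to u_m$ uniformly whenever $m_n\to m$ weakly$^*$. Hence all the problems of the introduction have maximizers.

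We fix $m\in\M$ and write $u:=u_m$. Unless another argument is displayed, $g$, $f$, $j$, $k$ and their derivatives are evaluated at $u$. We define the linearized operator and the adjoint state by
\begin{gather*}
L:=\pt-\Delta-mg'-\partial_uf,\\
-\pt p-\Delta p=(mg'+\partial_uf)\,p+\partial_uj,\qquad p(T,\cdot)=\partial_uk .
\end{gather*}
The function $p$ is bounded, and it belongs to $W^{2,1}_q(]0,T'[\times\Omega)$ for all $T'<T$ and $q<\infty$. If $y\in W^{2,1}_2(Q)$ satisfies the boundary condition and $y(0,\cdot)=0$, then
\begin{equation}\label{e:dual}
\iint p\,Ly=\iint \partial_uj\;y+\int_\Omega\partial_uk\;y(T,x)\,dx.
\end{equation}
We set
\begin{equation}\label{e:phi}
\fhi:=p\,g(u),\qquad \kappa:=p\,\frac{g'(u)}{g(u)}.
\end{equation}
Both functions are continuous in $Q$, and $\fhi$ is the \emph{switching function}.

Given a second control $\hat m\in\M$, we use throughout the notation
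\[
\hat u:=u_{\hat m},\qquad h:=\hat m-m,\qquad \xi:=\hat u-u .
\]
Subtracting the two state equations, we get
\begin{equation}\label{e:xi}
\pt\xi-\Delta\xi-V\xi=h\,g(u),\qquad L\xi=h\,g(\hat u)+O(\xi^2),
\end{equation}
where the potential $V$ is made of difference quotients of $f$ and $g$ and is bounded independently of $\hat m$. Taylor's formula gives
\begin{equation}\label{e:taylor}
J(\hat m)-J(m)=\iint\partial_uj\;\xi+\int_\Omega\partial_uk\;\xi(T,x)\,dx+O\big(\|\xi\|^2+\|\xi(T)\|^2\big).
\end{equation}
By~\eqref{e:dual}, \eqref{e:xi} and (A1), it follows that $J(\hat m)-J(m)=\iint\fhi h+O(\|h\|^2)$. We deduce the usual first order conditions. If $m$ maximizes $J(m)-\iint cm$ over $\M$, then
\begin{equation}\label{e:first}
m=1\ \text{ a.e. on }\{\fhi>c\},\qquad m=0\ \text{ a.e. on }\{\fhi<c\}.
\end{equation}
If $m$ maximizes $J$ over $\A_2$, then it maximizes the linear functional $\hat m\mapsto\iint\fhi\hat m$ over $\A_2$. Hence~\eqref{e:first} holds for some constant $c$, which we call a \emph{multiplier} of $m$.

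\section{An expansion of the payoff}\label{s:exp}

Let $w$ be the solution of
\begin{equation}\label{e:w}
\pt w-\Delta w=h\,g(u),\qquad w(0,\cdot)=0.
\end{equation}
Unlike $\xi$, the function $w$ depends linearly on $h$. The following theorem holds for all pairs of controls, close or not.

\begin{theorem}\label{t:exp}
Assume {\bf(H.1)}--{\bf(H.2)}. Let $\zeta:[0,T]\times\Omega\to[0,1]$ be smooth and compactly supported. There is a constant $C$ such that, for all $m,\hat m\in\M$ with $(1-\zeta)h=0$,
\begin{equation}\label{e:exp}
\Big|J(\hat m)-J(m)-\iint\fhi h-\iint\zeta\kappa|\nabla w|^2\Big|
\le C\Big(\|w\|^2+\|w\|\,\|\nabla w\|+\|w(T)\|^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
We write $e:=\xi^2+|\xi||\nabla\xi|$ for the size of the pointwise errors.

\step{1}{we divide the state equation by $g(u)$}
In this step we work on the support of $\zeta$. There $g(u)$ and $g(\hat u)$ are bounded away from $0$, by ({\bf H.2}). Let $G$ be a primitive of $1/g$ and set $W:=G(u)$. Equation~\eqref{e:state} becomes
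\begin{equation}\label{e:HJ}
m=\pt W-\Delta W-N(t,x,W,\nabla W),\qquad
N\big(t,x,G(v),P\big):=g'(v)|P|^2+\frac{f(t,x,v)}{g(v)} .
\end{equation}
Set $z:=G(\hat u)-G(u)$. Since $\nabla u$ and $\nabla\hat u$ are bounded,
\begin{equation}\label{e:z}
z=O(|\xi|),\qquad |\nabla z|\le C,\qquad \nabla z=\frac{\nabla\xi}{g}+O(|\xi|).
\end{equation}
At the point $(t,x,W,\nabla W)$ we have
\[
\partial_PN=2g'\nabla W,\qquad \partial_WN=gg''|\nabla W|^2+\partial_uf-\frac{fg'}{g}.
\]
We also have $(\pt-\Delta)g(u)=g'(mg+f)-g''|\nabla u|^2$. The product rule then gives
\[
L(gz)=g\,\big[\pt z-\Delta z-\partial_PN\cdot\nabla z-\partial_WN\,z\big].
\]
We eliminate $\pt z-\Delta z$ by subtracting the two versions of~\eqref{e:HJ}, and we expand $N$, which is quadratic in $P$. We obtain
\begin{equation}\label{e:Lgz}
\begin{split}
L(gz)&=g\big[h+N(t,x,W+z,\nabla W+\nabla z)-N(t,x,W,\nabla W)-\partial_PN\cdot\nabla z-\partial_WN\,z\big]\\
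&=g\big[h+g'|\nabla z|^2+O\big(z^2+|z||\nabla z|+|z||\nabla z|^2\big)\big]\\
&\stackrel{\eqref{e:z}}{=}hg+\frac{g'}{g}|\nabla\xi|^2+O(e).
\end{split}
\end{equation}

\step{2}{we localize and use the adjoint state}
On the support of $\zeta$ we define
\[
\rho:=gz-\xi=g(u)\int_u^{u+\xi}\frac{dv}{g(v)}-\xi .
\]
As a function of $(u,\xi)$, this expression is $O(\xi^2)$. Its derivative in $u$ is $O(\xi^2)$ and its derivative in $\xi$ is $O(|\xi|)$. Hence $|\rho|+|\nabla\rho|=O(e)$. The function $y:=\xi+\zeta\rho$ is admissible in~\eqref{e:dual}. Since $\zeta h=h$, we have
\[
\begin{split}
Ly&=(1-\zeta)L\xi+\zeta L(gz)+\rho\,(\pt\zeta-\Delta\zeta)-2\nabla\zeta\cdot\nabla\rho\\
&\stackrel{\eqref{e:xi},\eqref{e:Lgz}}{=}hg+\zeta\,\frac{g'}{g}|\nabla\xi|^2+O(e).
\end{split}
\]
As $y-\xi=O(\xi^2)$, we can replace $\xi$ by $y$ in the two integrals in~\eqref{e:taylor}. By~\eqref{e:dual} and the boundedness of $p$,
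\begin{equation}\label{e:expxi}
J(\hat m)-J(m)=\iint\fhi h+\iint\zeta\kappa|\nabla\xi|^2
+O\big(\|\xi\|^2+\|\xi\|\,\|\nabla\xi\|+\|\xi(T)\|^2\big).
\end{equation}

\step{3}{we replace $\xi$ by $w$}
By~\eqref{e:xi} and~\eqref{e:w}, we have $(\pt-\Delta-V)(\xi-w)=Vw$ with zero initial datum. Estimate (A1) yields
\[
\|\xi-w\|+\|\nabla(\xi-w)\|+\|(\xi-w)(T)\|\le C\|w\|.
\]
Since $\zeta\kappa$ is bounded, \eqref{e:exp} follows from~\eqref{e:expxi}.
\end{proof}

Where $\kappa$ is positive, the payoff is therefore convex up to a term of lower order.

\begin{proposition}\label{p:coercive}
Assume {\bf(H.1)}--{\bf(H.2)}. Fix $m\in\M$ and a compact subset $K$ of $\{(t,x)\in Q:\kappa>0\}$. There are constants $c_0,C_0>0$ such that, for every $\hat m\in\M$ with $h=0$ outside $K$,
\begin{equation}\label{e:coercive}
J(\hat m)-J(m)\ge\iint\fhi h+c_0\|\nabla w\|^2-C_0\|w\|^2 .
\end{equation}
\end{proposition}

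\begin{proof}
Choose $\zeta\in C_c^\infty(Q\cap\{\kappa>0\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. Then $\kappa\ge\kappa_0>0$ on the support of $\zeta$. We multiply~\eqref{e:w} by $(1-\zeta)w$ and integrate. Since $(1-\zeta)h=0$,
\[
\frac12\|w(T)\|^2+\iint(1-\zeta)|\nabla w|^2=\iint\Big(w\nabla\zeta\cdot\nabla w-\frac12w^2\pt\zeta\Big)
\le C\big(\|w\|^2+\|w\|\,\|\nabla w\|\big).
\]
Thus~\eqref{e:exp} gives
\[
J(\hat m)-J(m)\ge\iint\fhi h+\kappa_0\|\nabla w\|^2-C\big(\|w\|^2+\|w\|\,\|\nabla w\|\big),
\]
and we conclude by the Young inequality.
\end{proof}

\section{Necessary conditions for optimality and the bang-bang property}\label{s:bang}

We first prove a pointwise necessary condition. It plays the role that the conditions of Kelley~\cite{Kel} and Goh~\cite{Goh} play for singular arcs of ordinary differential equations. We allow any finite number $l$ of linear constraints.

\begin{theorem}\label{t:sign}
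Assume {\bf(H.1)}--{\bf(H.2)} and let $m\in\M$.
\begin{itemize}
\item[i)] Let $b\in L^\infty(Q;\R^l)$. Assume that $J(\hat m)\le J(m)$ for every $\hat m\in\M$ that is sufficiently close to $m$ in $L^\infty$ and satisfies $\int_\Omega b\,(\hat m-m)\,dx=0$ for a.e. $t$. Then
\begin{equation}\label{e:sign}
p\,g'(u)\le0\qquad\text{a.e. on }\{0<m<1\}.
\end{equation}
\item[ii)] Let $m=m(x)$ and $b\in L^\infty(\Omega;\R^l)$. Assume that $J(\hat m)\le J(m)$ for every time-independent $\hat m\in\M$ that is sufficiently close to $m$ in $L^\infty$ and satisfies $\int_\Omega b\,(\hat m-m)\,dx=0$. Then
\begin{equation}\label{e:sign2}
\Theta(x):=\int_0^T p\,g(u)\,g'(u)\,dt\le0\qquad\text{a.e. on }\{0<m<1\}.
\end{equation}
\end{itemize}
\end{theorem}

The two conditions say that, on the set $\{0<m<1\}$, the switching function is nonpositive when $g(u)=u$. We now list the hypotheses under which this forces the set to be negligible.
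\begin{itemize}
\item[({\bf H.3})] We have $g'>0$ on $I\setminus\{0\}$.
\item[({\bf H.4})] We have $\partial_uj\ge0$ and $\partial_uk\ge0$, and at least one of these two functions is everywhere positive.
\end{itemize}

\begin{theorem}\label{t:bang}
Assume {\bf(H.1)}--{\bf(H.3)}.
\begin{itemize}
\item[i)] If {\bf(H.4)} holds, every maximizer of $J$ over $\A_1$, over $\A_2$ or over $\A_3$ is bang-bang.
\item[ii)] If $c\in L^\infty(Q)$ is positive a.e., every maximizer of $J(m)-\iint cm$ over $\M$ is bang-bang. Hypothesis {\bf(H.4)} is not needed.
\end{itemize}
The same conclusions hold for local maximizers in the $L^\infty$ norm.
\end{theorem}

\begin{proof}
In case i), the strong maximum principle gives $p>0$ in $Q$. Hence $pg'(u)>0$ in $Q$ and $\Theta>0$ in $\Omega$. We apply Theorem~\ref{t:sign} with $b=1$ and conclude that $\{0<m<1\}$ is negligible.

In case ii), we apply Theorem~\ref{t:sign}\,i) with $b=c$ and get $p\le0$ a.e. on $\{0<m<1\}$. On the other hand, \eqref{e:first} holds for local maximizers, and it gives $pg(u)=c>0$ a.e. on the same set. The set is therefore negligible.
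\end{proof}

\subsection{Proof of Theorem~\ref{t:sign}: time-dependent controls}
Assume that~\eqref{e:sign} fails. Then there are $\delta>0$ and a compact set $K\subset Q$ of positive measure on which $\kappa>0$ and $\delta\le m\le1-\delta$. Let $c_0$ and $C_0$ be given by Proposition~\ref{p:coercive}. Let $e_1,e_2,\dots$ be an orthonormal basis of eigenfunctions of $-\Delta$ on $\Omega$, with eigenvalues $\mu_1\le\mu_2\le\cdots$. We fix $n$ such that
\begin{equation}\label{e:n}
c_0\,\mu_{n+1}>C_0 .
\end{equation}

\step{1}{we construct a perturbation without low modes}
We look for a bounded function $h\not\equiv0$ that vanishes outside $K$ and satisfies, for a.e. $t$,
\begin{equation}\label{e:moments}
\int_\Omega bh\,dx=0,\qquad\int_\Omega\fhi h\,dx=0,\qquad
\int_\Omega h\,g(u)\,e_i\,dx=0\quad\text{for }i=1,\dots,n .
\end{equation}
These are $\nu:=l+1+n$ scalar conditions. We take
\[
h(t,x):=\one_K(t,x)\sum_{i=0}^{\nu}a_i(t)\,x_1^{\,i},
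\]
where on the torus $x_1$ is a coordinate in a fundamental domain. Then~\eqref{e:moments} reads $D(t)a(t)=0$, for a $\nu\times(\nu+1)$ matrix $D(t)$ with measurable entries.

The orthogonal projection $\Pi(t)$ onto the kernel of $D(t)$ is nonzero. It is also measurable, because it is the limit of $\eps(\eps+D^{\top}D)^{-1}$ as $\eps\to0^+$. We let $a(t)$ be the first nonzero column of $\Pi(t)$, normalized to have length one. A nonzero polynomial vanishes only on a negligible set, so $h(t,\cdot)\not\equiv0$ whenever $|K_t|>0$.

\step{2}{we increase the payoff}
Let $w$ solve~\eqref{e:w} with this $h$. Then $w\not\equiv0$. By~\eqref{e:moments}, the function $w(t,\cdot)$ is orthogonal to $e_1,\dots,e_n$ for every $t$, and hence $\|\nabla w\|^2\ge\mu_{n+1}\|w\|^2$. For small $\eps>0$ the control $m+\eps h$ is an admissible competitor, and
\[
J(m+\eps h)-J(m)\stackrel{\eqref{e:coercive},\eqref{e:moments}}{\ge}\eps^2\,(c_0\mu_{n+1}-C_0)\,\|w\|^2\stackrel{\eqref{e:n}}{>}0 .
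\]
This contradicts the maximality of $m$. \qed

\subsection{Proof of Theorem~\ref{t:sign}: time-independent controls}
The function $\Theta$ is continuous in $\Omega$, by dominated convergence. If~\eqref{e:sign2} fails, there are $\delta>0$ and a compact set $K\subseteq\Omega$ of positive measure on which $\Theta>0$ and $\delta\le m\le1-\delta$. We fix a smooth, compactly supported function $\zeta=\zeta(x)$ with values in $[0,1]$, such that $\zeta=1$ on $K$ and $\Theta\ge\Theta_0>0$ on the support of $\zeta$.

\step{1}{we construct a sequence of perturbations}
Let $X$ be the space of bounded functions $h=h(x)$ that vanish outside $K$ and satisfy $\int_\Omega bh\,dx=0$ and $\iint\fhi h=0$. This space has infinite dimension. To $h\in X$ we associate the solution of
\begin{equation}\label{e:psi}
\psi-\Delta\psi=h\quad\text{in }\Omega .
\end{equation}
The map $h\mapsto\psi$ is linear and injective. By the Gram--Schmidt procedure there are $h_n\in X$ such that the corresponding functions $\psi_n$ are orthonormal in $H^1(\Omega)$. Hence $\psi_n\to0$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. Testing~\eqref{e:psi} with $(1-\zeta^3)\psi_n$, we find that $\int_\Omega(1-\zeta^3)|\nabla\psi_n|^2\to0$. Therefore
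\begin{equation}\label{e:conc}
\int_\Omega\zeta^3|\nabla\psi_n|^2\,dx\to1 .
\end{equation}

\step{2}{we compare $w$ with $\psi$}
Let $w_n$ solve~\eqref{e:w} with $h=h_n$. We set $\gamma:=\zeta g(u)$ and $y_n:=w_n-\gamma\psi_n$. Since $\zeta h_n=h_n$,
\[
\pt y_n-\Delta y_n=(\gamma-\pt\gamma+\Delta\gamma)\psi_n+2\nabla\gamma\cdot\nabla\psi_n,
\qquad y_n(0,\cdot)=-\zeta g(u_0)\psi_n .
\]
The functions $\nabla\gamma$ and $\pt\gamma-\Delta\gamma$ are bounded, because $\nabla u$ and $\pt u-\Delta u$ are. So the right-hand side tends weakly to $0$ in $L^2(Q)$, and the initial datum tends weakly to $0$ in $H^1(\Omega)$. By (A1) and the compact embeddings, $\|y_n\|+\|\nabla y_n\|+\|y_n(T)\|\to0$. It follows that $\|\nabla w_n\|$ is bounded and
\begin{equation}\label{e:wn}
\|w_n\|+\|w_n(T)\|+\|\nabla w_n-\gamma\nabla\psi_n\|\to0 .
\end{equation}

\step{3}{we increase the payoff}
For fixed $n$ and small $\eps>0$, the control $m+\eps h_n$ is an admissible competitor. Since $\kappa g^2=pgg'$, we get
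\[
\frac{J(m+\eps h_n)-J(m)}{\eps^2}\stackrel{\eqref{e:exp},\eqref{e:wn}}{\ge}
\int_\Omega\zeta^3\,\Theta\,|\nabla\psi_n|^2\,dx-o(1)\stackrel{\eqref{e:conc}}{\ge}\Theta_0-o(1).
\]
Here $o(1)$ does not depend on $\eps$ and tends to $0$ as $n\to\infty$. For large $n$ this contradicts the maximality of $m$. \qed

\section{Regularity of the optimal sets}\label{s:reg}

In this section $m$ is a control of the following kind.
\begin{itemize}
\item[({\bf H.5})] There is a constant $c>0$ such that either $m$ maximizes $J(m)-c\iint m$ over $\M$, or $m$ maximizes $J$ over $\A_2$ and $c$ is a multiplier of $m$.
\end{itemize}
Under ({\bf H.4}), every maximizer over $\A_2$ satisfies ({\bf H.5}). Indeed $\fhi>0$ in $Q$, so a multiplier $c\le0$ would force $m\equiv1$ by~\eqref{e:first}. We define the \emph{singular set}
\[
\Sigma:=\{(t,x)\in Q:\ \fhi=c,\ \nabla\fhi=0\},
\]
which is closed in $Q$.

\begin{theorem}\label{t:reg}
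Assume {\bf(H.1)}--{\bf(H.3)} and {\bf(H.5)}, and set $E:=\{\fhi>c\}$. Then $m=\one_E$ a.e., and the following properties hold.
\begin{itemize}
\item[i)] For every compact set $K\subset Q$ there are $C,r_0>0$ such that
\begin{equation}\label{e:level}
\big|\{|\fhi-c|\le\eps\}\cap Q_r(t_0,x_0)\big|\le C\,\eps\,r^d
\qquad\text{for all }(t_0,x_0)\in K,\ r\le r_0,\ \eps>0 .
\end{equation}
\item[ii)] For all $0<t_1<t_2<T$ and every open set $\Omega'\Subset\Omega$,
\[
\int_{t_1}^{t_2}\mathrm{Per}(E_t;\Omega')\,dt<+\infty .
\]
\item[iii)] For every $t\in\,]0,T[$, the set $(\Omega\cap\partial E_t)\setminus\Sigma_t$ is a hypersurface of class $C^{1,\alpha}$ for every $\alpha<1$. The parabolic dimension of $\Sigma$ is at most $d$.
\item[iv)] If $d\ge2$, the Hausdorff dimension of $\Sigma_t$ is at most $d-2$ for a.e. $t$. If $d=1$, the set $\Sigma_t$ is empty outside a set of times of Hausdorff dimension at most $1/2$.
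\end{itemize}
\end{theorem}

We write $\eta:=\fhi-c$. By ({\bf H.3}) we have $\kappa>0$ on $\{|\eta|\le c/2\}$. By~\eqref{e:first} and Theorem~\ref{t:sign}, the control $m$ is bang-bang. We call $\{m=1\}$ and $\{m=0\}$ the two \emph{phases}.

To prove~\eqref{e:level} we switch the control on a small set. In the class $\A_2$ we must then restore the budget, and the next lemma shows that this can be done elsewhere at a quadratic cost.

\begin{lemma}\label{l:budget}
Assume that $m$ maximizes $J$ over $\A_2$, and let $F$ be one of the two phases. There are a compact set $K_1\subset Q\cap\{|\eta|\le c/2\}$ and constants $M_0,r_1,C>0$ with the following property. For every $M\le M_0$ and every cylinder $Q_{2r}$ with $r\le r_1$, there is a set $B\subseteq(F\cap K_1)\setminus Q_{2r}$ such that
\[
|B|=M,\qquad\iint_B|\eta|\le CM^2 .
\]
\end{lemma}

\begin{proof}
We treat $F=\{m=1\}$. For the other phase it suffices to change the sign of $\eta$. Both phases have positive measure, since $0<\beta<|Q|$.

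If $|F\cap\{\eta=0\}|>0$, we take as $K_1$ a compact subset of $F\cap\{\eta=0\}$ of positive measure, and the claim is clear. So we may assume that $F=\{\eta>0\}$ up to a negligible set. We distinguish two cases.

\smallskip\noindent{\sc Case 1:} for a set of times of positive measure, both $\{\eta(t,\cdot)>0\}$ and $\{\eta(t,\cdot)\le0\}$ have positive measure. By exhaustion we find $\theta>0$, a smooth connected open set $\Omega'\Subset\Omega$ and a compact set $S\subset\,]0,T[$ of positive measure such that
\[
|\{\eta(t,\cdot)>\theta\}\cap\Omega'|\ge\theta,\qquad|\{\eta(t,\cdot)\le0\}\cap\Omega'|\ge\theta\qquad\text{for }t\in S.
\]
By the relative isoperimetric inequality, the sets $\{\eta(t,\cdot)>s\}$ with $t\in S$ and $0<s<\theta$ have perimeter in $\Omega'$ bounded below by a positive constant. Since $\nabla\eta$ is bounded on $S\times\Omega'$, the coarea formula gives a constant $c_1>0$ such that
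\[
|\{0<\eta(t,\cdot)<\delta\}\cap\Omega'|\ge c_1\delta\qquad\text{for }t\in S,\ 0<\delta\le\theta .
\]
If $8r_1^2\le|S|/2$, the cylinder $Q_{2r}$ misses at least half of the times in $S$. We take $\delta:=2M/(c_1|S|)$, and we choose $B$ of measure $M$ inside $\{0<\eta<\delta\}\cap(S\times\Omega')\setminus Q_{2r}$. For $M_0$ small this proves the claim, with $K_1:=(S\times\overline{\Omega'})\cap\{|\eta|\le c/2\}$.

\smallskip\noindent{\sc Case 2:} for a.e. $t$, either $\eta(t,\cdot)>0$ a.e. or $\eta(t,\cdot)\le0$. Fix a ball $B_0\Subset\Omega$ and a nonnegative function $\chi\in C^\infty_c(\Omega)$ equal to $1$ on $B_0$. We set $\omega(t):=\int_\Omega\eta\chi\,dx$.

The equations for $u$ and $p$ show that $\pt u-\Delta u$ and $\pt p+\Delta p$ are bounded. After an integration by parts, $\omega'$ involves only these two quantities and $u$, $p$, $\nabla u$, $\nabla p$. Hence $\omega$ is locally Lipschitz in $]0,T[$.

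Since both phases have positive measure, $\omega$ is positive at some time and nonpositive at another. So some component of $\{\omega>0\}$ has an endpoint $\tau\in\,]0,T[$. Say that it is the left endpoint, the other case being symmetric. For a.e. $t$ in this component we have $\eta(t,\cdot)>0$ a.e. Thus, for $t>\tau$ close to $\tau$,
\[
\int_{B_0}|\eta(t,x)|\,dx\le\omega(t)\le C(t-\tau).
\]
In particular $\eta(\tau,\cdot)=0$ on $B_0$, and $|\eta|\le c/2$ on $K_1:=[\tau,\tau+\tau_1]\times\overline{B_0}$ if $\tau_1$ is small. Let $B'$ be the ball $B_0$ with the spatial projection of $Q_{2r}$ removed. Then $|B'|\ge|B_0|/2$ if $r_1$ is small, and we take $B:=F\cap\big(]\tau,\tau+M/|B'|[\,\times B'\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Fix a compact set $K\subset Q$, and let $K'\subset Q$ be a compact neighborhood of $K$. We take $r_0$ so small that the cylinders $Q_{2r}=Q_{2r}(t_0,x_0)$ with $(t_0,x_0)\in K$ and $r\le r_0$ lie in $K'$. In the case of $\A_2$ we also require $r_0\le r_1$ and $|Q_{r_0}|\le M_0$, for both phases. We may assume that $\eps\le c/2$, since otherwise~\eqref{e:level} is trivial.

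\step{1}{we switch the control on a sublevel set}
Let $A$ be the intersection of $\{|\eta|\le\eps\}\cap Q_r$ with one of the two phases, and set $M:=|A|$. In the case of $\A_2$, let $B$ be given by Lemma~\ref{l:budget} for the other phase. In the case of a price, let $B:=\emptyset$. We define $\hat m:=1-m$ on $A\cup B$ and $\hat m:=m$ elsewhere.

In both cases $\hat m$ is admissible and $J(\hat m)-J(m)-c\iint h\le0$. Moreover $h$ vanishes outside a compact subset of $\{\kappa>0\}$ that does not depend on $(t_0,x_0)$, $r$ or $\eps$. Proposition~\ref{p:coercive} gives
\[
c_0\|\nabla w\|^2\le C_0\|w\|^2+\iint_{A\cup B}|\eta|\le C_0\|w\|^2+\eps M+CM^2 .
\]
By (A3) we have $\|w(t,\cdot)\|_{L^1(\Omega)}\le CM$ for every $t$. Hence (A4) yields $C_0\|w\|^2\le\frac{c_0}{2}\|\nabla w\|^2+CM^2$, and we arrive at
\begin{equation}\label{e:upper}
\|\nabla w\|^2\le C\big(\eps M+M^2\big).
\end{equation}

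\step{2}{we bound the energy from below}
Let $\chi_1\in C_c^\infty(]-4,4[)$ be equal to $1$ on $[-1,1]$. Let $\chi_2\in C_c^\infty(B_2)$ be equal to $1$ on $B_1$ and satisfy $\int\chi_2=0$. We test~\eqref{e:w} with
\[
\chi(t,x):=\chi_1\Big(\frac{t-t_0}{r^2}\Big)\,\chi_2\Big(\frac{x-x_0}{r}\Big).
\]
Let $\bar w(t)$ be the mean of $w(t,\cdot)$ on $B_{2r}(x_0)$. The set $B$ does not meet $Q_{2r}$, the function $h$ is constant on $A$, and $\chi_2$ has mean zero. Therefore
\[
\iint_Ag(u)=\Big|\iint\nabla w\cdot\nabla\chi-(w-\bar w)\,\pt\chi\Big|
\stackrel{\text{Poincar\'e}}{\le}C\|\nabla w\|\big(\|\nabla\chi\|+r\|\pt\chi\|\big)\le Cr^{d/2}\|\nabla w\| .
\]
Since $g(u)$ is bounded away from $0$ on $K'$, we get
\[
M^2\le Cr^d\|\nabla w\|^2\stackrel{\eqref{e:upper}}{\le}Cr^d\big(\eps M+M^2\big).
\]
The constant does not depend on $r$, so after reducing $r_0$ we can absorb the last term. This gives $M\le C\eps r^d$. Adding the estimates for the two phases, we obtain~\eqref{e:level}. By covering,
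\begin{equation}\label{e:level2}
|\{|\eta|\le\eps\}\cap K|\le C(K)\,\eps\qquad\text{for every compact set }K\subset Q .
\end{equation}
In particular $\{\eta=0\}$ is negligible, and $m=\one_E$ a.e. by~\eqref{e:first}.

\step{3}{we estimate the perimeter}
The functions $v_\eps:=\min\{1,\max\{\eta,0\}/\eps\}$ converge pointwise to $\one_E$. Since $\nabla\eta$ is locally bounded, \eqref{e:level2} gives
\[
\int_{t_1}^{t_2}\!\int_{\Omega'}|\nabla v_\eps|\,dxdt\le\frac C\eps\,\big|\{0<\eta<\eps\}\cap([t_1,t_2]\times\Omega')\big|\le C .
\]
Property ii) follows from the lower semicontinuity of the total variation and the Fatou Lemma.

\step{4}{we estimate the singular set}
By (A2), the function $\eta$ is locally of parabolic class $C^{1+\alpha}$ for every $\alpha<1$. The first claim in iii) then follows from the Implicit Function Theorem.

Fix $\sigma\in\,]0,1[$ and a compact set $K\subset Q$. For small $r$, we have $|\eta|\le Cr^{2-\sigma}$ on every cylinder $Q_r$ centered in $\Sigma\cap K$. Take a maximal disjoint family of such cylinders, and let $n(r)$ be their number. By~\eqref{e:level2}, applied to a compact neighborhood of $K$,
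\begin{equation}\label{e:count}
n(r)\,r^{d+2}\le Cr^{2-\sigma},\qquad\text{that is,}\qquad n(r)\le Cr^{-d-\sigma}.
\end{equation}
The cylinders with the same centers and radius $2r$ cover $\Sigma\cap K$. Since $\sigma$ is arbitrary, the parabolic dimension of $\Sigma$ is at most $d$.

Let $n(t,r)$ be the number of doubled cylinders that meet the time $t$. Assume that $d\ge2$, fix $s>d-2$ and take $\sigma<s-d+2$. Then
\[
\int_0^Tr^s\,n(t,r)\,dt\le8r^{s+2}n(r)\stackrel{\eqref{e:count}}{\longrightarrow}0\qquad\text{as }r\to0 .
\]
By the Fatou Lemma, $\mathcal H^s\big((\Sigma\cap K)_t\big)=0$ for a.e. $t$. Letting $s$ decrease to $d-2$ along a sequence and exhausting $Q$, we obtain the first claim in iv).

If $d=1$, the times at which $(\Sigma\cap K)_t$ is nonempty are covered by $Cr^{-1-\sigma}$ intervals of length $8r^2$. So they form a set of dimension at most $1/2$.
\end{proof}

\section{Sharpness of the results}\label{s:examples}

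In this section we impose the Neumann condition, and we take $g(u)=u$, $f=0$ and $u_0=1$. Then $1\le u_m\le e^T$, so we can choose $I=[1,e^T]$. Dividing~\eqref{e:state} by $u$ and integrating, we get
\begin{equation}\label{e:log}
\frac{d}{dt}\int_\Omega\log u\,dx=\int_\Omega\big(m+|\nabla\log u|^2\big)\,dx .
\end{equation}

First, both possibilities allowed by~\eqref{e:sign} do occur. Consider the class $\A_2$ with $\beta=|Q|/2$.
\begin{itemize}
\item If $J(m)=-\int_\Omega\log u(T,x)\,dx$, then $m\equiv1/2$ is optimal by~\eqref{e:log}, and $\fhi\equiv-1$.
\item If $J(m)=-\iint(u-e^{t/2})^2$, then $m\equiv1/2$ is again optimal, and $\fhi\equiv0$.
\end{itemize}
So ({\bf H.4}) cannot be dropped from Theorem~\ref{t:bang}\,i). The second payoff also shows that the price in Theorem~\ref{t:bang}\,ii) cannot be zero.

Next, the bound on the parabolic dimension of $\Sigma$ is attained in every dimension, and by an increasing payoff.

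\begin{proposition}\label{p:example}
Let $J(m)=\iint\log u$, $T\le1/8$ and $c=T/2$. Then $m:=\one_{\{t<T/2\}}$ is the unique maximizer of $J(m)-c\iint m$ over $\M$, and of $J$ over $\A_2$ with $\beta=|Q|/2$. Its singular set is $\Sigma=\{T/2\}\times\Omega$, which has parabolic dimension $d$.
\end{proposition}

\begin{proof}
The state $u$ depends only on $t$, and one checks that $p=(T-t)/u$. Hence $\fhi=T-t$ and $\Sigma=\{T/2\}\times\Omega$.

Let $\hat m\in\M$, and set $z:=\log(\hat u/u)$ and $a(t):=\int_\Omega|h(t,x)|\,dx$. We have $h\le0$ for $t<T/2$ and $h\ge0$ for $t>T/2$. By~\eqref{e:log},
\begin{equation}\label{e:ex1}
J(\hat m)-J(m)-c\iint h=-\int_0^T\Big|t-\frac T2\Big|\,a(t)\,dt+\iint(T-t)|\nabla z|^2 .
\end{equation}
We have $|z|\le T$. The function $v:=e^z-1$ solves $\pt v-\Delta v=H$ with $v(0,\cdot)=0$, where $H:=he^z$. The heat semigroup is a contraction in $L^1$ and in $L^\infty$, and $|h|\le1$. So the energy identity and the Duhamel formula give
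\[
\|\nabla v\|^2\le\int_0^T\!\!\int_0^t\!\int_\Omega H(t)\,e^{(t-s)\Delta}H(s)\,dx\,ds\,dt
\le\frac{e^{2T}}2\int_0^T\!\!\int_0^T\min\{a(s),a(t)\}\,ds\,dt .
\]
We bound the minimum by the value of $a$ at whichever of $s$, $t$ is farther from $T/2$. The last double integral is then at most $4\int_0^T|t-T/2|\,a(t)\,dt$. Since $|\nabla z|\le e^T|\nabla v|$, we obtain
\[
\iint(T-t)|\nabla z|^2\le2Te^{4T}\int_0^T\Big|t-\frac T2\Big|\,a(t)\,dt .
\]
For $T\le1/8$ we have $2Te^{4T}<1$. Hence the right-hand side of~\eqref{e:ex1} is negative unless $h=0$.
\end{proof}

\appendix
\section{Estimates for linear parabolic equations}

We state here the classical facts used above, see~\cite{LSU} and~\cite{Ev}. Let $V\in L^\infty(Q)$, and let $y$ solve
\[
\pt y-\Delta y-Vy=H,\qquad y(0,\cdot)=y_0,
\]
with the boundary condition fixed in \S\ref{s:state}. The constants depend on $V$ only through $\|V\|_{L^\infty}$.
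\begin{itemize}
\item[(A1)] If $H\in L^2(Q)$ and $y_0\in H^1(\Omega)$, with zero trace in the Dirichlet case, then
\[
\|y\|_{W^{2,1}_2(Q)}+\sup_t\|y(t,\cdot)\|_{H^1(\Omega)}\le C\big(\|H\|+\|y_0\|_{H^1(\Omega)}\big).
\]
The embeddings $W^{2,1}_2(Q)\subset L^2(]0,T[;H^1(\Omega))$ and $H^1(\Omega)\subset L^2(\Omega)$ are compact.
\item[(A2)] If $H$ and $y_0$ are bounded, then $y$ is bounded, and $y\in W^{2,1}_q(]\delta,T[\times\Omega)$ for all $\delta>0$ and $q<\infty$, with the corresponding estimates. One can take $\delta=0$ if $y_0\in C^2(\overline\Omega)$ satisfies the boundary condition. Given $\alpha<1$, for large $q$ every function in $W^{2,1}_q$ is of parabolic class $C^{1+\alpha}$. This means that $\nabla y$ is bounded and $\alpha$-H\"older continuous in the parabolic metric, and that
\[
|y(t,x)-y(t_0,x_0)-\nabla y(t_0,x_0)\cdot(x-x_0)|\le Cr^{1+\alpha}\qquad\text{on }Q_r(t_0,x_0).
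\]
\item[(A3)] If $V=0$ and $y_0=0$, then $\sup_t\|y(t,\cdot)\|_{L^1(\Omega)}\le\|H\|_{L^1(Q)}$.
\item[(A4)] For every $\theta>0$ there is $C(\theta)$ such that every $v\in H^1(\Omega)$ satisfies
\[
\|v\|^2_{L^2(\Omega)}\le\theta\|\nabla v\|^2_{L^2(\Omega)}+C(\theta)\|v\|^2_{L^1(\Omega)}.
\]
\end{itemize}

\end{document}
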